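# A product formula for the layers of Jantzen's filtration

Claude

*Autonomous unpublished manuscript*

**Abstract**

Jantzen's sum formula gives only the sum of the characters of the terms in Jantzen's filtration of a Weyl module. For $GL_n$ this paper computes the individual layers, for highest weights of arbitrary size whose $p$-adic digits avoid a fixed hypersurface modulo $p$. The graded multiplicity of a simple module is a product of parabolic Kazhdan–Lusztig polynomials, one for each digit. For regular weights of this kind the layers are semisimple. The result determines the structure of the $p$-part of the cokernel of the contravariant form, of which the sum formula gives the order.

## 0. *Introduction*

Let $V(\lambda)$ and $L(\lambda)$ be the Weyl module and the simple module of highest weight $\lambda$ for $GL_n$ in characteristic $p$. Let $V^i(\lambda)$ be Jantzen's filtration of $V(\lambda)$. Our general reference is [Jantzen1]. Put
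$$J_\lambda=\sum_{i\ge0}t^i\,ch\big(V^i(\lambda)/V^{i+1}(\lambda)\big)=\sum_\mu D_{\lambda\mu}(t)\,ch\,L(\mu).$$
The value of $J_\lambda$ at $t=1$ is Weyl's character, and its derivative there is Jantzen's sum formula. In [Kulkarni] the coefficients of the sum formula are identified with Euler characteristics of $Ext$ groups between integral Weyl modules. That paper suggests that the finer structure behind these numbers should involve Kazhdan–Lusztig combinatorics. Our aim is to compute $J_\lambda$ itself.

For the quantum group at a complex $p$-th root of unity the corresponding polynomials $d_{\lambda\mu}(t)$ are known. They are parabolic Kazhdan–Lusztig polynomials, as conjectured in [LT1] and proved in [Shan]. In characteristic $p$ a description of this type, usually called Jantzen's conjecture, has been proposed for weights in the lowest $p^2$-alcove; see [Andersen]. I know of no published proof. (The semisimple series of [PS] are constructed differently.) For larger weights there are Jantzen's generic decomposition patterns [Jantzen2] and Lusztig's digit by digit formula [Lusztig], but these concern only $t=1$.

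Write $\lambda=\lambda^0+p\lambda^1+p^2\lambda^2+\cdots$ with restricted digits, and likewise for $\mu$. We will show that
$$D_{\lambda\mu}(t)=\prod_{j\ge0}d_{\kappa(j),\;\mu^j+p\,\kappa(j+1)}(t)\tag{$*$}$$
whenever $p$ is large and the digits $\lambda^1,\lambda^2,\dots$ of $\lambda$ avoid, modulo $p$, the zeros of finitely many polynomials depending only on $n$. Here $\kappa(0)=\lambda$. For $j\geq 1$, $\kappa(j)$ is the unique dominant weight close to $\lambda^j+p\lambda^{j+1}+\cdots$ whose $\rho$-shifted coordinates have the same residues as those of $\mu^j$. (If there is no such weight, the multiplicity is zero.) The precise statement, Theorem 2.4, also allows singular $\lambda^0$ and includes Jantzen's conjecture for restricted weights and large $p$. Both kinds of hypothesis are needed, by [Williamson1] and by Example 2.3.

The idea is to tensor $V(\lambda)$ with the natural module until it reaches the Steinberg class. The contravariant form then factors, and one factor is a form on a multiplicity lattice. In Section 1 we realize this lattice inside a ring of polynomial functions. In Section 2 we deduce that its Gram matrix is, up to units, a specialization of one of finitely many homogeneous matrices. The same matrices govern the quantum group, which allows us to import Shan's theorem.

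Several ideas come from elsewhere. Absorbing units to expose a grading is the mechanism of [BK2], and [HM] shows that $p$ then behaves as a homogeneous parameter. Our module of polynomial functions is a version of the tensor space of [BK1]. Comparing the modular and quantum theories through data independent of $p$ is the strategy of [AJS].

## 1. *Jantzen's filtration and multiplicity lattices*

Fix $n\ge2$. A number or weight is *bounded* if it is bounded in terms of $n$ alone. Throughout, $p$ exceeds a suitable constant depending on $n$.

Let $\rho=(0,-1,\dots,1-n)$. Write $\chi(\lambda)$ for Weyl's character and $X^F$ for the Frobenius twist of a character $X$. A weight is *restricted* if $0\le\lambda_i-\lambda_{i+1}<p$ for $1\le i\le n$, where $\lambda_{n+1}=0$. Each dominant weight is uniquely $\lambda=\lambda^0+p\lambda^{[1]}$ with $\lambda^0$ restricted and $\lambda^{[1]}$ dominant. Iterating gives the digits $\lambda^j$ and the tails $\lambda^{[j]}=\lambda^j+p\lambda^{[j+1]}$.

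The *class* of $\lambda$ is the multiset of residues modulo $p$ of the coordinates of $\lambda+\rho$. We picture it as $n$ beads on a circle with $p$ positions. The *Steinberg class* has all beads at $0$. It consists of the weights $p*\lambda=p(\lambda+\rho)-\rho$.

### 1.1. *Two deformations.*

We treat two cases together.

**(M)** $\mathcal O=\mathbf Z_p$, $q=1$, $\delta=p$, and the group is $GL_n$ over $\mathcal O$.

**(Q)** $\mathcal O=\mathbf C[[x]]$, $q=\zeta e^x$ with $\zeta$ a primitive $p$-th root of unity, $\delta=px$, and the group is quantum $GL_n$ with divided powers and Hecke parameter $q$.

In both cases $\delta$ is a uniformizer. Let $K$ be the fraction field. Put $[c]=(q^c-1)/(q-1)$, read as $c$ in case (M).

Let $V_{\mathcal O}(\lambda)$ be the Weyl lattice, with its contravariant form normalized on the highest weight vector $v_\lambda$. The natural module $V$ has an orthonormal basis $e_1,\dots,e_n$, and tensor products carry the product form. For a lattice $\Lambda$ with a $K$-valued symmetric form, put $s(\Lambda)=\sum t^{v}$, summed over the nonzero elementary divisors $\delta^v$ of a Gram matrix. Then
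$$J_\lambda=\sum_\nu s(V_{\mathcal O}(\lambda)_\nu)\,e^\nu .$$
In case (Q) we write $J^q_\lambda=\sum_\mu d_{\lambda\mu}(t)\,ch\,L_q(\mu)$.

We use the following standard facts; see [Jantzen1, II.3, II.6, II.10] and [Donkin].

(a) Every lattice is the orthogonal sum of its block components, and each block lies in a single class.

(b) In case (M), the functor $N\mapsto St\otimes N^F$ identifies the modules in characteristic $p$ with those in the Steinberg class. It takes $V(\lambda)$ to $V(p*\lambda)$. Weights in the bottom alcove have simple Weyl modules and lie in distinct blocks.

(c) In case (Q), each Weyl module of weight $p*\lambda$ is simple and alone in its block. Also $ch\,L_q(\mu)=ch\,L_q(\mu^0)\,\chi(\mu^{[1]})^F$.

*Theorem.* [Shan, Theorem 0.1] For $p\ge3$ and partitions $\lambda,\mu$, the polynomial $d_{\lambda\mu}(t)$ is the coefficient of $|\lambda'\rangle$ in the canonical basis vector $G^+_{\mu'}$ of the level one Fock space of [LT1].

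Here the prime denotes transposition. These coefficients are parabolic Kazhdan–Lusztig polynomials for the affine symmetric group [LT2]. The choice of $\zeta$ is immaterial, by Galois conjugation.

### 1.2. *Tensoring with the natural module.*

The lattice $N=V_{\mathcal O}(\lambda)\otimes V^{\otimes k}$ has a Weyl filtration. Over $K$ it is an orthogonal sum of simple modules, one for each *path*, that is, each way of adding $k$ boxes to $\lambda$ through dominant weights. We record a path by the word $w\in\{1,\dots,n\}^k$ of rows used.

With $a=\lambda+\rho$, define for an arbitrary word $w$
$$b_j(s)=a_j+\#\{s'<s:w_{s'}=j\},\qquad c_s=b_{w_s}(s).$$
Thus $c_s$ is the content of the $s$-th box. The *shape* of $w$ is the vector $m$ counting its letters. For dominant $\eta$, let $\Lambda(\lambda,\eta)$ be the orthogonal projection of $N_\eta$ to the space of highest weight vectors of weight $\eta$ in $N\otimes K$.

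Let $F_i$ be the functor that tensors with $V$ and projects so that a bead moves from $i$ to $i+1$. For a sequence of residues $\mathbf i$ put $\theta_{\mathbf i}=F_{i_k}\cdots F_{i_1}$. Then $\theta_{\mathbf i}V_{\mathcal O}(\lambda)=e_{\mathbf i}N$, where $e_{\mathbf i}$ projects to the paths with $c_s\equiv i_s$ for all $s$.

More generally, let $\theta$ be any composite of tensorings with $V$ and projections to sums of blocks, and let $e$ be the corresponding projection of $N$. We also let $\theta$ act on characters.

*Lemma.* Suppose that no weight in the block of $\eta$, other than $\eta$, labels a Weyl factor of $eN$. Then the component of $\theta J_\lambda$ in this block is $s(e\Lambda(\lambda,\eta))\,J_\eta$.

*Proof.* Tensoring a lattice with $V$ multiplies the graded character of its layers by $ch\,V$. Projecting to a block takes the corresponding component of that character. So $\theta J_\lambda$ is the graded character of the layers of $eN$.

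The block component in question is filtered by copies of $V_{\mathcal O}(\eta)$, which has no self-extensions. Hence it is $e\Lambda(\lambda,\eta)\otimes V_{\mathcal O}(\eta)$ with the product form. Elementary divisors multiply in a tensor product. ∎

### 1.3. *Separating characters.*

A *run* in a sequence of residues is a stretch of the form $i,i+1,i+2,\dots$.

*Lemma.* Let $X\ne0$ be a combination of Weyl characters from one class, with lexicographically highest weight $\kappa$, and let $r\ge1$. There are a sequence $\mathbf i$ of length at most $n^2p^r$ and a dominant weight $\eta$ such that
$$\eta+\rho\in p^r\mathbf Z^n,\qquad 0\le\eta_j-\kappa_j<np^r,$$
and $\chi(\eta)$ occurs in $\theta_{\mathbf i}X$. For $r=1$ we can take $\mathbf i$ to consist of boundedly many runs.

*Proof.* Choose a partition $m$ with parts less than $np^r$ and $\kappa+m+\rho\in p^r\mathbf Z^n$, and put $\eta=\kappa+m$. Then $\chi(\eta)$ occurs in the product of $X$ with the monomial symmetric function of $m$. So it occurs in the product of $X$ with at most $n$ power sums of total degree $|m|$.

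Multiply by the Weyl denominator, so that characters become alternating Laurent polynomials in $x_1,\dots,x_n$. Let $\pi_{j,i}$ project to the monomials whose exponent of $x_j$ is congruent to $i$, and put $g_{i,l}=\sum_jx_j^l\pi_{j,i}$. Then $F_i=g_{i,1}$, and multiplication by the $l$-th power sum is $\sum_ig_{i,l}$. It therefore suffices to expand $g_{i,l}$, on a given class, in terms of the $F$'s.

If the class has no bead at $i+l$, then $g_{i,l+l'}=g_{i+l,l'}\,g_{i,l}$ on it. One of any $n+1$ consecutive positions is empty. So $g_{i,l}$ is a product of at most $2l/p+1$ such operators, each of length less than $p$.

For $l<p$ a calculation in one variable gives
$$g_{i,l}=[F_{i+l-1},[\,\cdots[F_{i+1},F_i]\cdots]].$$
In each term of this commutator, some residues are applied first in decreasing order, then $i$, and then the others in increasing order. The term vanishes on the class unless each residue of the first group carries a bead. So the first group has at most $n$ members, and the term has at most $2n+1$ runs. ∎

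Fix a bound $C_0\ge n$ for the number of runs when $r=1$. Call a sequence *short* if it has length at most $n^2p$ and at most $C_0$ runs.

### 1.4. *A model for the multiplicity lattices.*

Let $R=\mathcal O[[z_1,\dots,z_n]]$ and fix $\alpha\in\mathbf Z^n$. We now let $a_j=\alpha_j+z_j$. In case (Q) this means $q^{a_j}=q^{\alpha_j}e^{z_j}$. In case (M) everything below applies equally to the parameters $pa_j$.

The affine Hecke algebra $H$ (degenerate if $q=1$) has generators $T_s$ and $y_s$. It acts on polynomials in the $y$'s by
$$T_sf=q\,f^{\sigma_s}+\big((q-1)y_{s+1}+1\big)\frac{f-f^{\sigma_s}}{y_{s+1}-y_s},$$
where $\sigma_s$ is the transposition $(s,s+1)$. Evaluating at $y_s=[c_s]$ gives an action on functions from words to the fraction field of $R$:
$$(T_sf)(w)=\frac{q^d}{[d]}\,f(w)+\frac{q[d-1]}{[d]}\,f(\sigma_sw),\qquad d=c_{s+1}(w)-c_s(w).\tag{1.4.1}$$

Fix a shape $m$. Let $w^\circ$ be the weakly increasing word of that shape and $1^\circ$ its indicator function. Put
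$$M=H\cdot1^\circ,\qquad \Delta(w)=\prod_s\prod_{j>w_s}[c_s-b_j(s)].$$

Suppose $w$ arises from $w'$ by changing adjacent letters $ij$ to $ji$, with $i<j$. Then $\Delta(w)/\Delta(w')=[d-1]/[d]$, with $d$ as in (1.4.1). Hence the functions $T_\sigma1^\circ$, for $\sigma$ a shortest coset representative, are triangular, and the value of $T_\sigma1^\circ$ at $w=\sigma w^\circ$ is a unit times $\Delta(w)/\Delta(w^\circ)$. In particular they form a basis of $M$. So $M$ is induced from the character by which the parabolic subalgebra of type $m$ acts on $1^\circ$.

Next put
$$\Gamma(w)=\prod_{s<s'}\frac{[c_{s'}-c_s+1]}{[c_{s'}-c_s]}=\prod_{s}\prod_j\frac{[c_s-a_j+1]}{[c_s-b_j(s)+1]}.\tag{1.4.2}$$
The second expression results from telescoping along each row. Its numerator depends only on the shape. Define a form on $M$ by $\langle f,g\rangle=\sum_w\gamma(w)f(w)g(w)$, where
$$\gamma(w)=\frac{\Gamma(w)}{\Gamma(w^\circ)}\prod_{i<j}\frac{[a_i+m_i-a_j-m_j]}{[a_i+m_i-a_j]}.$$
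By (1.4.1), the $T_s$ and $y_s$ are self-adjoint.

We will also need the polynomial
$$\Pi=\prod_s\prod_{j>w^\circ_s}(y_s-[a_j]).$$
Its value at $w^\circ$ is a unit times $\Delta(w^\circ)$. *It vanishes at every other word whose shape is lexicographically at most $m$.* Indeed, let $s$ be the first place where $w$ differs from $w^\circ$. If $w_s=j>w^\circ_s$, then $c_s(w)=a_j$ and $\Pi(w)=0$. If $w_s<w^\circ_s$, then the shape of $w$ exceeds $m$.

Let $e_{\mathbf i}M$ be the summand of $M$ supported on words with residue sequence $\mathbf i$. It is the generalized eigenspace of the $y_s$ over the complete local ring $R$.

*Proposition.* Let $\lambda$ and $\eta=\lambda+m$ be dominant, and let $R\to\mathcal O$ be a local $\mathcal O$-algebra map taking $a$ to $\lambda+\rho$. Then the form on $M$ is regular at this specialization. There is a surjection $M\otimes\mathcal O\to\Lambda(\lambda,\eta)$ which commutes with the $y_s$ and preserves the forms up to a unit. Consequently
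$$s(e_{\mathbf i}\Lambda(\lambda,\eta))=s(e_{\mathbf i}M\otimes\mathcal O).$$

*Proof.* The algebra $H$ acts on $N\otimes K$ by self-adjoint module endomorphisms [AS], [OR]. The $T_s$ act on $V^{\otimes k}$ as in Schur–Weyl duality, and $y_s$ acts on each path by $[c_s]$.

Let $u$ be the projection of $v_\lambda\otimes e_{w^\circ_1}\otimes\cdots\otimes e_{w^\circ_k}$ to $\Lambda(\lambda,\eta)$. The lattice $N$ is generated from $v_\lambda\otimes V^{\otimes k}$ by lowering operators, and the projection kills their images. So the $T_\sigma u$ span $\Lambda(\lambda,\eta)$.

A path can occur in $u$ only if the shape of each initial segment dominates that of the corresponding segment of $w^\circ$. Hence only $w^\circ$ occurs. Also $T_su=qu$ when $w^\circ_s=w^\circ_{s+1}$. Therefore $1^\circ\mapsto u$ defines the surjection.

For $k=1$ and the word $j$, we have up to a unit
$$\langle u,u\rangle=\prod_{i<j}\frac{[a_i-a_j-1]}{[a_i-a_j]}.\tag{1.4.3}$$
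This is well known; compare [RT]. To see it, restrict to $GL_j$ so as to assume $j=n$. The (quantum) partial trace over $V$ of the projector to $V(\eta)$ is the ratio of the (quantum) dimensions of $V(\eta)$ and $V(\lambda)$. When it is evaluated on $v_\lambda$, only $e_n$ contributes, by weights. This gives (1.4.3).

Multiplying (1.4.3) along $w^\circ$ shows in general that $\langle u,u\rangle$ is a unit times the value of $\gamma(w^\circ)$.

Finally, for $h\in H$ the support property of $\Pi$ gives $\Pi h1^\circ=\varphi(h)1^\circ$ with $\varphi(h)\in R$. Thus
$$\Pi(w^\circ)\langle1^\circ,h1^\circ\rangle=\varphi(h)\langle1^\circ,1^\circ\rangle,$$
and the specialized identity holds for $u$. Neither $\Pi(w^\circ)$ nor the denominator of $\gamma(w^\circ)$ specializes to zero, since $\lambda$ is dominant. By self-adjointness these pairings determine both forms. ∎

### 1.5. *Polynomial functions.*

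Let $P$ be the $R$-algebra of functions on all words of length $k$ generated by the $y_s$. Let $P^{\le m}$ and $P^{<m}$ be its restrictions to the words of shape lexicographically $\le m$ and $<m$.

*Lemma.* The modules $P^{\le m}$ and $P^{<m}$ are free, and the kernel of $P^{\le m}\to P^{<m}$ is $\Delta(w^\circ)M$. In case (M) the same holds for the algebra generated by the $py_s$, with $\Delta(w^\circ)$ multiplied by a power of $p$.

*Proof.* Put $\psi_s(Z)=\prod_j(Z-[b_j(s)])$. Then $\psi_s(y_s)=0$ and
$$\psi_{s+1}(Z)=(Z-qy_s-1)\,\psi_s(Z)/(Z-y_s).$$
By induction, the coefficients of $\psi_s$ are polynomials in $y_1,\dots,y_{s-1}$. So $P$ is spanned by the $n^k$ monomials with all exponents less than $n$. The determinant of their values is an iterated Vandermonde determinant, equal to a unit times $\prod_w\Delta(w)$.

The algebra $P$ is stable under the $T_s$. Consider the $n^k$ elements $T_\sigma\Pi\in P$, as both $m$ and $\sigma$ vary. Such an element vanishes on shapes less than $m$, and restricts on shape $m$ to $\Pi(w^\circ)T_\sigma1^\circ$. By 1.4 their matrix of values is triangular, with diagonal entries $\Delta(w)$ up to units. The two determinants agree up to a unit, so these elements form a basis of $P$. The first assertion follows.

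For the last assertion, rescale each $y_s$, each $[b_j(s)]$ and each factor of $\Pi$ and $\Delta$ by $p$. The new algebra is still stable under the $T_s$, and the argument is unchanged. ∎

## 2. *The layers for the general linear group*

We need two comparisons. The first relates $\lambda$ to $p*\lambda$ in characteristic $p$. The second relates case (M) to case (Q).

### 2.1. *The Steinberg class.*

*Proposition.* For every dominant $\lambda$ one has $J_{p*\lambda}=ch\,St\cdot J_\lambda^F$.

*Proof.* By 1.1(b), $J_{p*\lambda}=ch\,St\cdot X^F$, where $X$ is a combination of characters $\chi(\kappa)$ with $\kappa\le\lambda$ in the class of $\lambda$. Suppose $X\ne J_\lambda$. Choose $r\geq 1$ with $p^r\ge|(\lambda+\rho)_j|$ for all $j$. Lemma 1.3 gives $\mathbf i$ and $\eta$ such that $\chi(\eta)$ occurs in $\theta_{\mathbf i}(X-J_\lambda)$.

Consider $\eta$, together with the weights in its block that label Weyl factors of $V_{\mathcal O}(\lambda)\otimes V^{\otimes k}$. Their $\rho$-shifted coordinates are multiples of $p^r$ between $-p^r$ and $(n^2+1)p^r$. So each arises from the bottom alcove by $r$ applications of $p*$. By 1.1(b) they all coincide and $V(\eta)$ is simple. By Lemma 1.2, the coefficient of $\chi(\eta)$ in $\theta_{\mathbf i}J_\lambda$ is $s(e_{\mathbf i}\Lambda(\lambda,\eta))$.

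Now form a functor $\Theta$ as follows. Replace each factor of $\theta_{\mathbf i}$ by $F_{p-1}\cdots F_1F_0$, followed by projection to the blocks that correspond under 1.1(b) to the class reached at that stage. Starting from the Steinberg class, $F_{p-1}\cdots F_0$ adds $p$ boxes to a single row. So the paths selected by $\Theta$ are those selected by $\theta_{\mathbf i}$, with each letter repeated $p$ times, and
$$\Theta(ch\,St\cdot X^F)=ch\,St\cdot(\theta_{\mathbf i}X)^F.$$
By Lemma 1.2, the coefficient of $\chi(\eta)$ in $\theta_{\mathbf i}X$ is $s(\tilde e\Lambda(p*\lambda,p*\eta))$, where $\tilde e$ is the projection attached to $\Theta$. We will reach a contradiction by showing that the two coefficients agree.

We may assume that $m=\eta-\lambda$ has nonnegative entries, since otherwise both coefficients vanish. Let $M$ be the model for $a=\lambda+\rho+z$ and shape $m$. Let $\tilde M$ be the model for $pa$ and shape $pm$, and let $M'$ be its summand for the residue sequence $(0,1,\dots,p-1)$ repeated $k$ times.

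The words with this residue sequence are the $p$-fold repeats of words of length $k$, and we identify them with the latter. On them, the functions $\tilde y$ are the $py_s$ plus constants. By the two parts of Lemma 1.5, the lattices $M'$ and $M$ are proportional. In each of them $1^\circ$ is part of a basis, so $M'=M$.

As for the forms, two repeated letters with $c_{s'}-c_s=d$, where $s<s'$, contribute to (1.4.2) the factor
$$\prod_{i,i'=0}^{p-1}\frac{pd+i'-i+1}{pd+i'-i}=\frac{d+1}{d}\prod_{i=1}^{p-1}\frac{pd+p-i}{pd-i}.$$
The last product is a unit of $P$. Pairs within a single repeated letter contribute a constant, and $\tilde\gamma(w^\circ)=\gamma(w^\circ)$. So $\tilde\gamma/\gamma$ is a unit of $P$, and the two Gram matrices on $e_{\mathbf i}M$ differ by an invertible factor.

Specialize $z=0$. The surjection of Proposition 1.4 for $\tilde M$ commutes with the operators $y_s=\tilde y_{p(s-1)+1}/p$. So it takes $e_{\mathbf i}M\otimes\mathcal O$ onto $\tilde e\Lambda(p*\lambda,p*\eta)$. Hence the two coefficients agree. ∎

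### 2.2. *Comparison with the quantum group.*

Let $\mathcal F$ be a finite set of nonzero polynomials in $\mathbf Z[z_1,\dots,z_n]$, with constants allowed. Call a weight $\kappa$ *$p$-generic for $\mathcal F$* if $p$ divides none of the nonzero integers $f(\kappa)$, $f\in\mathcal F$.

*Proposition.* There is a finite set $\mathcal F_0$, depending only on $n$, with the following property. If $\lambda^{[1]}$ is $p$-generic for $\mathcal F_0$ and $\mathbf i$ is short, then for every dominant $\eta$ the polynomial $s(e_{\mathbf i}\Lambda(\lambda,\eta))$ is the same in cases (M) and (Q).

*Proof.* Use the model with $\alpha=\lambda^0+\rho$ and $m=\eta-\lambda$. In both cases the required specialization is $z=\delta\lambda^{[1]}$. Let $\mathcal T$ be the set of all words with residue sequence $\mathbf i$, and let $P_{\mathbf i}$ be the corresponding local factor of $P$. We may assume that $\mathcal T$ contains a word of shape $m$.

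*Step 1.* (Removing units.) Take $0\le i_s<p$. For $w\in\mathcal T$ write $c_s=a_j+l$ with $j=w_s$, and $\alpha_j+l=i_s+pu$. Put
$$Y_s(w)=z_j+u\delta .$$
Then $y_s=i_s+Y_s$ in case (M), and $(q-1)y_s+1=q^{i_s}e^{Y_s}$ in case (Q). By completeness, the $Y_s$ generate $P_{\mathbf i}$ in both cases.

Call a bracket $[a_j-a_{j'}+l]$ *resonant* if $\alpha_j-\alpha_{j'}+l=pu$ for some integer $u$. It is then a unit of $R$ times the linear form $z_j-z_{j'}+u\delta$. The other brackets are units. Let $\beta(w)$ be obtained from the product of brackets $\gamma(w)/\Delta(w^\circ)^2$ by replacing each resonant bracket with its linear form and deleting the rest.

Regard a bracket $[c_{s'}-c_s+\epsilon]$, with $\epsilon=0$ or $1$, as a function on $\mathcal T$. It is either a unit of $P_{\mathbf i}$, or a unit of $P_{\mathbf i}$ times $Y_{s'}-Y_s+u\delta$ for a fixed $u$. By the first expression in (1.4.2), we therefore have on words of shape $m$
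$$\gamma/\Delta(w^\circ)^2=U\beta,\qquad U\text{ a unit of }P_{\mathbf i}.\tag{2.2.1}$$
The values of $\beta$ are homogeneous rational functions of $(z,\delta)$, all of the same degree. The data $\mathcal T$, $Y_s$ and $\beta$ are the same in both cases.

*Step 2.* (Finiteness.) The positions of the beads at time $s$ depend only on $\mathbf i$. Call $s$ *crowded* if, besides the moving bead, some bead is at $i_s$ or $i_s+1$. During a run only one bead moves. So a run of length $l$ contains at most $2(n-1)(l/p+1)$ crowded times, and a short sequence has boundedly many.

At an uncrowded time the next letter of a word in $\mathcal T$ is forced. Hence $|\mathcal T|$ is bounded.

At an uncrowded time the denominator of the second expression in (1.4.2) also has no resonant factor. The same reasoning applies to $w^\circ$, whose residue sequence is short. The numerators cancel in $\Gamma(w)/\Gamma(w^\circ)$, and $\Delta(w^\circ)$ has boundedly many resonant factors. So each $\beta(w)$ is a product of boundedly many linear forms and their inverses. All the integers $u$ that occur are bounded.

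Define the *type* of $(p,\lambda,\mathbf i,\eta)$ to consist of the set $\mathcal T$, its subsets of shape $m$ and of shape $<m$, the set of functions $\{Y_s\}$, and the function $\beta$. We have shown that only finitely many types occur up to isomorphism, as $p$, $\lambda$, $\mathbf i$ and $\eta$ all vary.

*Step 3.* (A common basis.) Fix a type, and let $S=\mathbf Q[z,\delta]$. Let $A^{\le}$ and $A^<$ be the graded $S$-algebras generated by the $Y_s$ on the words in $\mathcal T$ of shape $\le m$ and $<m$.

After the flat base change to $\mathbf C[[z,\delta]]$ they become free, by Lemma 1.5 in case (Q). Being graded, they are free over $S$. Choose a homogeneous basis $f_1,\dots,f_g$ of the kernel of $A^\le\to A^<$. Extend it to a basis of $A^\le$ by homogeneous lifts of a basis of $A^<$.

Express the basis elements as polynomials in $Y$, $z$ and $\delta$. Express $1$, and the products of the $Y_s$ with the basis elements, in terms of the basis. Put a common denominator of all these finitely many expressions into $\mathcal F_0$.

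If $p$ does not divide it, the same elements span $P_{\mathbf i}^{\le m}$ over $\mathbf Z_p[[z]]$ when $\delta=p$. They remain independent, as do the images of the lifts in $P_{\mathbf i}^{<m}$, because a nonzero homogeneous polynomial stays nonzero when $\delta=p$. By Lemma 1.5, in both cases the functions $f_i/\Delta(w^\circ)$ form a basis of $e_{\mathbf i}M$.

By (2.2.1), the Gram matrix of this basis is $B$ times an invertible matrix over $R$, where
$$B_{ij}=\sum_w\beta(w)f_i(w)f_j(w).$$
The matrix $B$ depends only on the type, and each of its minors is a homogeneous element of $\mathbf Q(z,\delta)$.

*Step 4.* (Minors.) By Proposition 1.4 in case (Q), the entries of $B$ are regular along the line $z=\delta\lambda^{[1]}$. So in both cases a minor $\phi$ of degree $d$ specializes to $\delta^d\phi(\lambda^{[1]},1)$.

For every nonzero minor of every type, write $\phi(z,1)$ as a quotient of coprime elements of $\mathbf Z[z]$, and put both into $\mathcal F_0$. If $\lambda^{[1]}$ is $p$-generic, then each $\phi(\lambda^{[1]},1)$ is zero or a $p$-adic unit. Every minor therefore has the same valuation in the two cases. These valuations determine the elementary divisors, and Proposition 1.4 finishes the proof. ∎

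### 2.3. *An example.*

*Example.* ($GL_2$.) We use the usual labels for $SL_2$. Let $l=l_0+pl_1$ with $0\le l_0\le p-2$ and $l_1>0$. The weight spaces of the Weyl lattice have rank one and norms $\binom li$. Write $i=i_0+pi_1$ with $0\le i_0<p$. Up to a $p$-adic unit,
$$\binom li=\binom{l_1}{i_1}\ \text{ if } i_0\le l_0,\qquad \binom li=p\,l_1\binom{l_1-1}{i_1}\ \text{ if } i_0>l_0.$$
Hence
$$J_l=ch\,L(l_0)\,J_{l_1}^F+t^{\,1+\nu_p(l_1)}\,ch\,L(p-2-l_0)\,J_{l_1-1}^F.$$
The quantum Weyl module has two composition factors, in layers $0$ and $1$. So the recursion in the next theorem holds here exactly when $p$ does not divide $l_1$.

### 2.4. *The product formula.*

*Theorem.* There is a finite set $\mathcal F$ of nonzero polynomials in $\mathbf Z[z_1,\dots,z_n]$, depending only on $n$, for which the following statements hold for every prime $p$. Here "$p$-generic" refers to $\mathcal F$.

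(1) If $\lambda$ is dominant and $\lambda^{[1]}$ is $p$-generic, then
$$J_\lambda=\sum_\mu d_{\lambda\mu}(t)\;ch\,L(\mu^0)\;J_{\mu^{[1]}}^F .$$

(2) Let $\lambda$ be a partition all of whose tails $\lambda^{[j]}$, $j\ge1$, are $p$-generic. Then for every partition $\mu$,
$$D_{\lambda\mu}(t)=\sum\ \prod_{j\ge0}d_{\kappa(j),\;\mu^j+p\,\kappa(j+1)}(t),$$
summed over sequences of partitions $\kappa(0)=\lambda,\kappa(1),\kappa(2),\dots$ that are eventually zero. At most one term is nonzero. In it, $\kappa(j)$ is at bounded distance from $\lambda^{[j]}$ and in the class of $\mu^j$.

(3) Let $\lambda=\lambda^0+\cdots+p^r\lambda^r$ be as in (2) and $p$-regular. Suppose $f(\lambda^j)\not\equiv0\pmod p$ for all $f\in\mathcal F$ and $1\le j\le r$. Then every layer $V^i(\lambda)/V^{i+1}(\lambda)$ is semisimple.

*Proof.* Start with $\mathcal F_0$. Adjoin the integers $1,\dots,C$ and the forms $z_i-z_j+c$ for $i\ne j$ and $|c|\le C$, where $C$ is a sufficiently large constant. Call this set $\mathcal F_1$. Including constants enforces our standing assumption that $p$ is large.

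Below, *near* means at a bounded distance. None of these bounds depends on $C$, so $C$ may be chosen after them.

*Step 1.* (Weights near a generic one.) Let $\kappa_0$ be $p$-generic for $\mathcal F_1$. Two $\rho$-shifted coordinates of weights near $\kappa_0$ that are congruent modulo $p$ must be equal. So distinct dominant weights near $\kappa_0$ lie in distinct classes.

Let $\mathcal J$ be the linear map sending $\chi(\kappa)$ to $J_\kappa$ for dominant $\kappa$. We claim that
$$\mathcal J\big(E\,\chi(\kappa)\big)=E\,J_\kappa\tag{2.4.1}$$
for dominant $\kappa$ near $\kappa_0$ and any character $E$ with bounded weights.

The Weyl factors of $V_{\mathcal O}(\kappa)\otimes V$ lie in distinct classes, and the norms (1.4.3) are units. By induction, for bounded $k$ the lattice $V_{\mathcal O}(\kappa)\otimes V^{\otimes k}$ is an orthogonal sum of lattices $\Lambda_\eta\otimes V_{\mathcal O}(\eta)$ in distinct classes, with each $\Lambda_\eta$ unimodular.

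Since $k<p$, each isotypic component $W$ of $V^{\otimes k}$ is an orthogonal summand, and hence unimodular. So $V_{\mathcal O}(\kappa)\otimes W$ has a decomposition of the same kind. This proves (2.4.1) for $E=ch\,W$. After twisting by powers of the determinant, such characters span all the required $E$ over $\mathbf Q$.

*Step 2.* (Bounding the quantum composition factors.) Let $\theta=\theta_{\mathbf i}$, where $\mathbf i$ is short and takes the class of $\lambda$ to the Steinberg class. The Weyl factors of $\theta V_{\mathcal O}(\lambda)$ have weights $p*\kappa$ with $\kappa$ near $\lambda^{[1]}$.

For $\mu$ in the class of $\lambda$, write $\theta\,ch\,L_q(\mu^0)=ch\,St\cdot E_\mu^F$. The weights of $E_\mu$ are bounded. The operator $\theta$ commutes with multiplication by Frobenius twists, as is clear from the formula for $g_{i,1}$ in 1.3. So
$$\theta\,ch\,L_q(\mu)=ch\,St\cdot\big(E_\mu\,\chi(\mu^{[1]})\big)^F.\tag{2.4.2}$$

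Suppose $d_{\lambda\mu}\ne0$. By Lemma 1.3 we can choose $\theta$ so that (2.4.2) is nonzero. It is then the character of a subquotient of the image under $\theta$ of the quantum Weyl module of weight $\lambda$. By 1.1(c), the leading weight of $E_\mu\chi(\mu^{[1]})$ is one of the weights $\kappa$ above. Therefore $\mu^{[1]}$ is near $\lambda^{[1]}$.

*Step 3.* (The recursion.) Let $\lambda^{[1]}$ be $p$-generic for $\mathcal F_1$, and put
$$X=\sum_\mu d_{\lambda\mu}(t)\,ch\,L_q(\mu^0)\,J^F_{\mu^{[1]}}.$$
Both $X$ and $J_\lambda$ lie in the class of $\lambda$. By Lemma 1.3, to prove them equal it suffices to show $\theta X=\theta J_\lambda$ for every $\theta$ as in Step 2.

The weights $p*\kappa$ of Step 2 lie in distinct blocks, by Step 1 and 1.1(b) in case (M), and by 1.1(c) in case (Q). By Proposition 2.2, the polynomial $s_\kappa=s(e_{\mathbf i}\Lambda(\lambda,p*\kappa))$ is the same in the two cases. Lemma 1.2 and Proposition 2.1 now give
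$$\theta J^q_\lambda=ch\,St\cdot\Big(\sum_\kappa s_\kappa\,\chi(\kappa)\Big)^F,\qquad \theta J_\lambda=ch\,St\cdot\Big(\sum_\kappa s_\kappa\,J_\kappa\Big)^F.$$
By (2.4.2), the first equation says that
$$\sum_\mu d_{\lambda\mu}\,E_\mu\,\chi(\mu^{[1]})=\sum_\kappa s_\kappa\,\chi(\kappa).$$
Apply $\mathcal J$. By Step 2 and (2.4.1) we get $\sum_\mu d_{\lambda\mu}E_\mu J_{\mu^{[1]}}=\sum_\kappa s_\kappa J_\kappa$. This is the required equality $\theta X=\theta J_\lambda$.

Now take $\lambda$ restricted. The weight $0$ is $p$-generic for large $p$. Each $\mu^{[1]}$ is bounded, so $J_{\mu^{[1]}}=\chi(\mu^{[1]})$ and $J_\lambda=J_\lambda^q$. Setting $t=0$ gives $ch\,L(\lambda)=ch\,L_q(\lambda)$. So in general we may replace $L_q(\mu^0)$ by $L(\mu^0)$ in $X$.

Let $\mathcal F$ consist of the translates $f(z+\epsilon)$ of the elements of $\mathcal F_1$, for all $\epsilon$ in a sufficiently large bounded set, together with their nonzero values at $0$. Then (1) is proved.

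*Step 4.* (Iteration.) By Steinberg's tensor product theorem, (1) says that
$$D_{\lambda\mu}=\sum_\kappa d_{\lambda,\,\mu^0+p\kappa}\,D_{\kappa,\,\mu^{[1]}}.$$
Let $C_1$ be the bound obtained in Step 2. If a dominant weight $\kappa$ is within distance $p$ of $\lambda^{[j]}$, then $\kappa^{[1]}$ is within $n+1$ of $\lambda^{[j+1]}$. It is then $p$-generic for $\mathcal F_1$, so Step 3 applies to $\kappa$.

By induction we may keep iterating, and $\kappa(j)$ stays within $C_1+n+1$ of $\lambda^{[j]}$. The process ends because the size of $\kappa(j)$ is divided by at least $p$ at each stage. In a nonzero term, $\kappa(j)$ lies in the class of $\mu^j$. By Step 1 this determines it. This proves (2).

*Step 5.* (Semisimplicity.) For a dominant weight $\kappa$ with $a=\kappa+\rho$, put $\ell(\kappa)=\sum_{i<j}\lfloor(a_i-a_j)/p\rfloor$. Adding $p$ times an element of the root lattice preserves its parity. We use two known facts about $p$-regular weights.

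(i) The exponents in $d_{\kappa\mu}(t)$ are congruent to $\ell(\kappa)-\ell(\mu)$ modulo 2. This is the usual parity of Kazhdan–Lusztig polynomials [LT2].

(ii) If $\mu^{[1]}$ and $\nu^{[1]}$ are bounded and $Ext^1(L(\mu),L(\nu))\ne0$, then $\ell(\mu)-\ell(\nu)$ is odd. This is a consequence of Lusztig's character formula, valid for large $p$; see [AJS] and [Jantzen1, II.C].

Let $L(\mu)$ be a composition factor of $V(\lambda)$. For $1\le j\le r$, the beads of $\lambda^{[j]}$ are far apart on the circle, by the choice of $C$. Hence so are those of $\kappa(j)$ and $\mu^{[j]}$, and $\ell(\kappa(j))=\ell(\lambda^{[j]})$.

Put $\varepsilon(\mu)=\sum_{j=0}^r\ell(\mu^{[j]})$. The weights $\kappa(j+1)$ and $\mu^{[j+1]}$ have the same size, and the factors in (2) with $j>r$ are constants. So by (i), $L(\mu)$ occurs only in layers of parity $\varepsilon(\lambda)-\varepsilon(\mu)$. It suffices to show that $\varepsilon(\mu)-\varepsilon(\nu)$ is odd whenever two composition factors $L(\mu)$ and $L(\nu)$ have a nonsplit extension.

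Let $j<r$ be the first index with $\mu^j\ne\nu^j$, and put $j=r$ if there is none. The terms of $\varepsilon(\mu)$ and $\varepsilon(\nu)$ with index below $j$ agree modulo 2. Simple modules for the Frobenius kernel $G_1$ have no self-extensions. So removing the common digits gives
$$Ext^1(L(\mu^{[j]}),L(\nu^{[j]}))\ne0;$$
see [Jantzen1, II.10.17, II.12.9]. If $j=r$, we are done by (ii).

If $j<r$, the spectral sequence for $G_1$ identifies this group with
$$Hom\big(L(\mu^{[j+1]}),\,E\otimes L(\nu^{[j+1]})\big),\qquad E^F=Ext^1_{G_1}(L(\mu^j),L(\nu^j)).$$
The weights of $E$ are bounded, as one sees from the Hochschild complex. The beads of $\nu^{[j+1]}$ are far apart. So the translation principle [Jantzen1, II.7.15] gives $\mu^{[j+1]}=\nu^{[j+1]}+\xi$ for some weight $\xi$ of $E$.

These two weights lie in the same alcove, and their further tails differ by multiples of $(1,\dots,1)$. Hence the terms of $\varepsilon(\mu)$ and $\varepsilon(\nu)$ with index above $j$ agree.

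Finally, choose a bounded dominant weight $\kappa$ far from the walls. Then $E\otimes L(\kappa)$ is semisimple and contains $L(\kappa+\xi)$. By the same spectral sequence,
$$Ext^1\big(L(\mu^j+p(\kappa+\xi)),\,L(\nu^j+p\kappa)\big)\ne0.$$
By (ii), the values of $\ell$ on these two weights differ by an odd number. Their difference equals $\ell(\mu^{[j]})-\ell(\nu^{[j]})$. This proves (3). ∎

*Remarks.* (1) Let $Q(\lambda)$ be the cokernel of the map from the integral Weyl module to its contravariant dual. The coefficient of $t^ie^\nu$ in $J_\lambda$, for $i>0$, is the number of summands $\mathbf Z/p^i\mathbf Z$ in the weight space $Q(\lambda)_\nu$. So the theorem gives the isomorphism type of the $p$-parts of these groups. Differentiating at $t=1$ recovers the $p$-parts of the Euler characteristics in [Kulkarni].

(2) Restricted weights correspond bijectively to points of $\mathbf F_p^n$. Hence for large $p$, a proportion at least $(1-c/p)^{r+1}$ of the partitions $\lambda^0+\cdots+p^r\lambda^r$ satisfy all the hypotheses of the theorem, where $c$ depends only on $n$. At the other extreme, any fixed value of $\lambda^{[1]}$ is $p$-generic for all but finitely many $p$, and then $D_{\lambda\mu}(t)=d_{\lambda\mu}(t)$ for large $p$.

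(3) The theorem does not treat nongeneric digits or other root systems, and it does not compute the individual integral $Ext$ groups. The set $\mathcal F$ is computable in principle, but I have not found the smallest one. In category $\mathcal O$, Jantzen's filtration depends on the direction of deformation [Williamson2]. Step 4 of 2.2 shows that the next digit plays the role of this direction. It would be interesting to identify the polynomials that are really needed, and to describe the layers where they vanish.
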